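# A short proof of logarithmic fluctuations for internal DLA in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jerison, Levine and Sheffield that the internal DLA cluster of $\pi r^2$ particles in $\mathbb Z^2$ lies within $O(\log r)$ of a disk. We freeze the particles on a slightly smaller circle. One product identity shows both that the smaller disk fills and that only $O(\log r)$ particles freeze at each boundary site. The frozen particles are therefore dominated by $O(r\log r)$ fresh particles from the origin, and a first-moment bound shows that these advance only $O(\log r)$.

## 1. Introduction

Let $A(0)=\emptyset$. Obtain $A(n+1)$ by adding to $A(n)$ the first site outside $A(n)$ visited by an independent simple random walk from the origin of $\mathbb Z^2$. Write $A(t)=A(\lfloor t\rfloor)$ and $B_r=\{x\in\mathbb Z^2:|x|<r\}$.

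**Theorem.** There are absolute constants $C\ge1$ and $c>0$ such that, for all $r\ge2$ and $1\le \ell\le r/2$,
$$
\mathbb P\big(B_{r-\ell}\subset A(\pi r^2)\subset B_{r+C\ell}\big)\ \ge\ 1-r^Ce^{-c\ell}.
$$

Given $\gamma>0$, take $\ell=c^{-1}(C+\gamma)\log r$ and $a=Cc^{-1}(C+\gamma)$. Then, for all sufficiently large $r$,
$$
\mathbb P\big(B_{r-a\log r}\subset A(\pi r^2)\subset B_{r+a\log r}\big)\ \ge\ 1-r^{-\gamma}.
$$
This is Theorem 1 of [JLS1] at full strength, including the affine dependence of $a$ on $\gamma$. The almost sure $O(\log r)$ bound follows from Borel–Cantelli along $r=\sqrt{n/\pi}$ with $\gamma=3$.

**Previous results.** Lawler, Bramson and Griffeath [LBG] proved that the limit shape is a disk. Lawler [L2] bounded the error by $r^{1/3}$, up to logarithmic factors. The bound $O(\log r)$ is the best known, and its sharpness is listed as open in [BSY]. I know of two proofs of it.

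- Jerison, Levine and Sheffield [JLS1] embed harmonic martingales in Brownian motion and bound their quadratic variations. They show that early points imply late points and conversely, and iterate these implications, starting from an estimate in [LBG]. They also need a multiscale lemma that rules out thin tentacles.
- Asselah and Gaudillière [AG1] independently obtained inner error $O(\log r)$ and outer error $O(\log^2r)$. In [AG2] they reached $O(\log r)$ for both. That proof combines particle counts on tiles, a covering lemma, a coupling with an auxiliary "flashing" process, and the same thin tentacle lemma. Their alternative proof of that lemma is completed in [AG3].

Both methods also give $O(\sqrt{\log r})$ in dimensions $d\ge3$ [AG2, JLS2], which we do not treat.

**What is new.** The contribution is the proof. It uses no thin tentacle estimate, iteration over scales, flashing process, covering lemma, Brownian embedding or prior shape theorem. There are two main simplifications.

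1. The outer bound is reduced, by stochastic domination, to the growth of a *full* disk fed from the origin (Section 6). For that process a bound on the growth speed that loses a constant factor is enough. Such a bound follows from a recursion of [LBG] (Lemma 3).
2. The product identity (3), used at a single site with two choices of sign, gives both the inner bound and the estimate needed for the domination (Lemma 2). It is a multiplicative version of the martingale of [JLS1]. It leads directly to a quotient of exponential moments of the kind that [AG1, AG2] obtain using auxiliary walks.

Freezing particles on a circle is a device from [LBG, L2].

**Notation.** Let $(X_t)$ be simple random walk, with law $\mathbb P_x$ when started at $x$, and let $\Delta f(x)=\mathbb E_xf(X_1)-f(x)$. The boundary $\partial B$ is the set of sites outside $B$ that have a neighbour in $B$. All constants are positive and absolute. The constants $C,c$ may change from line to line, while $c_1,c_2,K$ stay fixed. Since $r\ge2$, constant factors and union bounds over $O(r^2)$ sites can be absorbed into $r^C$.

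## 2. Two standard facts

**The potential kernel** [LL, §4.4, Theorem 4.4.4]. There are a function $g:\mathbb Z^2\to\mathbb R$ and a constant $\kappa$ such that $\Delta g=\mathbf 1_{\{0\}}$ and
$$
g(x)=\tfrac2\pi\log|x|+\kappa+O(|x|^{-2})\qquad(x\ne0).\tag{1}
$$

**The abelian property** [DF]. Start with finitely many particles, $\eta(x)$ of them at site $x$. A *move* chooses a site holding at least two particles, by any rule depending on the past, and sends one of them to a uniformly random neighbour. Then the process terminates almost surely, and the law of the final occupied set $\mathcal A(\eta)$ does not depend on the rule.

One such rule orders the particles and lets each in turn walk until it is at a site not occupied by an earlier one. Hence $A(n)$ has the law of $\mathcal A(n\mathbf 1_{\{0\}})$. Also, if $\eta\le\eta'$, we can couple so that $\mathcal A(\eta)\subset\mathcal A(\eta')$, by running the extra particles last.

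For completeness, here is the usual proof of the abelian property. Sample in advance the direction of the $i$th departure from $x$, for every $i$ and $x$. The one-at-a-time rule terminates almost surely, say after $u(x)$ departures from each $x$. No other rule can exceed $u$. Indeed, just before the first excess, the offending site $x$ has emitted $u(x)$ particles and received no more than in the terminating run, so it holds at most one. Thus every rule terminates. By symmetry all rules give the same $u$, and $u$ determines the final set.

## 3. The exit distribution of a disk

The following lemma concerns a single random walk. Estimates of this kind are known (see [L1, Lemma 1.7.4] and [AG2]). We derive all three from one identity.

**Lemma 1.** Let $\rho\ge1$ and $y\in\partial B_\rho$. Let $\tau=\min\{t\ge0:X_t\notin B_\rho\}$ and $h(x)=\mathbb P_x(X_\tau=y)$. Then

- (a) $\ \big|\sum_{x\in B_\rho}h(x)-\pi\rho^2h(0)\big|\le C$;
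- (b) $\ c_1/\rho\le h(0)\le c_2/\rho$;
- (c) $\ \sum_{x\in B_\rho}h(x)^2\le C\log(2\rho)$.

*Proof.* A bounded range of $\rho$ gives finitely many pairs $(B_\rho,y)$, each with $h(0)>0$. So we may assume that $\rho$ is large.

Start the walk at $y$, and let $T=\min\{t\ge1:X_t\notin B_\rho\}$. The martingale $|X_t|^2-t$ gives $\mathbb E_x\tau\le(\rho+1)^2$ for every $x$. So from any site the walk exits within $2(\rho+1)^2$ steps with probability at least $1/2$, and therefore $\mathbb E_yT^2\le C\rho^4$.

Reversing paths gives $\mathbb P_x(\tau=s,\ X_s=y)=\mathbb P_y(X_s=x,\ s<T)$ for $x\in B_\rho$ and $s\ge1$. Hence, for every function $\varphi$,
$$
\sum_{x\in B_\rho}h(x)\varphi(x)=\mathbb E_y\sum_{1\le s<T}\varphi(X_s).\tag{2}
$$

(a) If $\varphi=\Delta f$, the right side of (2) equals $\mathbb E_y[f(X_T)-f(X_1)]$ by optional stopping. Taking $f=g$ and then $f(x)=|x|^2$ gives
$$
h(0)=\mathbb E_y\big[g(X_T)-g(X_1)\big],\qquad \sum_{x\in B_\rho}h(x)=\mathbb E_y\big[|X_T|^2-|X_1|^2\big].
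$$
Both $X_1$ and $X_T$ lie in the annulus $\rho-1\le|x|\le\rho+2$. There $\log(|x|^2/\rho^2)=|x|^2/\rho^2-1+O(\rho^{-2})$, so (1) gives
$$
\pi\rho^2g(x)=|x|^2+b_\rho+O(1),
$$
where $b_\rho$ does not depend on $x$. This proves (a).

(b) The variable $|X_T|^2-|X_1|^2$ lies in $[0,4\rho]$, because either $T=1$ or $\rho-1\le|X_1|<\rho\le|X_T|<\rho+1$. Let $y'$ be a neighbour of $y$ closest to the origin, so that $y'\in B_\rho$. With probability $1/16$ the walk steps to $y'$ and straight back, and then the variable equals $2\|y\|_\infty-1\ge\rho/2$. Hence $\rho/32\le\sum_{x\in B_\rho}h(x)\le4\rho$, and (b) follows from (a).

(c) By (2) with $\varphi=h$ and the Markov property,
$$
\sum_{x\in B_\rho}h(x)^2=\sum_{s\ge1}\mathbb P_y(s<T,\ X_T=y)\le\sum_{t\ge1}t\,\mathbb P_y(T=t,\ X_T=y).
$$
We use a cyclic shift, as in the cycle lemma [DM]. Every $x\in B_\rho$ satisfies $y\cdot(x-y)<0$. So on the event $\{T=t,\ X_T=y\}$, the steps $e_1,\dots,e_t$ sum to zero and satisfy
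$$
y\cdot(e_1+\dots+e_k)<0\qquad\text{for }0<k<t.
$$
No nontrivial cyclic shift of such a sequence has the same property, because $y\cdot(e_{k+1}+\dots+e_t)>0$. The $t$ cyclic shifts of the event are therefore disjoint, equally likely subsets of $\{X_t=y\}$. Thus
$$
t\,\mathbb P_y(T=t,\ X_T=y)\le\mathbb P_y(X_t=y)\le C/t,
$$
where the last bound holds because $\mathbb P_y(X_{2k}=y)=16^{-k}\binom{2k}{k}^2$. The terms with $t\le\rho^4$ therefore sum to at most $C\log\rho$. The remaining terms sum to at most $\rho^{-4}\,\mathbb E_yT^2\le C$. ∎

## 4. Freezing the particles on a circle

Fix $r\ge2$ and $1\le\ell\le r/2$, and put
$$
n=\lfloor\pi r^2\rfloor,\qquad R=r-\ell .
$$
Release $n$ particles from the origin, one at a time. Stop each as soon as it is at a site that is unoccupied or outside $B_R$. Let $\eta(x)$ be the number of particles stopped at $x$. Then $\eta$ is supported on $B_R\cup\partial B_R$, and $\eta\le1$ on $B_R$.

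**Lemma 2.** There is an absolute constant $K\ge1$ such that, with probability at least $1-r^Ce^{-c\ell}$,
$$
\eta=1\ \text{ on }B_R\qquad\text{and}\qquad\eta\le K\ell\ \text{ on }\partial B_R .
$$

*Proof.* Let $1\le\rho\le R$, $y\in\partial B_\rho$ and $\lambda\in\{-\frac12,\frac12\}$. The function $h$ of Lemma 1 is harmonic in $B_\rho$, equals $1$ at $y$, and vanishes at every other site outside $B_\rho$.

Let $Y_k$ be the position of the $k$th particle when it stops or first leaves $B_\rho$, whichever comes first. By optional stopping, the conditional mean of $h(Y_k)$ given the earlier particles is $h(0)$. Therefore
$$
\mathbb E\prod_{k=1}^n\big(1+\lambda h(Y_k)\big)=\big(1+\lambda h(0)\big)^n.\tag{3}
$$
Compare this product with the product over the full disk, by setting
$$
Z=\frac{\prod_{k=1}^n(1+\lambda h(Y_k))}{\prod_{x\in B_\rho}(1+\lambda h(x))}>0,\qquad \mu=\pi(r^2-\rho^2)\,h(0).
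$$
For $|u|\le\frac12$ we have $e^{u-u^2}\le1+u\le e^u$. So (3) and Lemma 1(a),(c) give
$$
\mathbb EZ\le\exp\Big(\lambda nh(0)-\lambda\sum_{x\in B_\rho}h(x)+\lambda^2\sum_{x\in B_\rho}h(x)^2\Big)\le r^Ce^{\lambda\mu}.\tag{4}
$$
We apply Markov's inequality to $Z$ twice.

*No holes.* The first particle occupies the origin. Let $y\in B_R\setminus\{0\}$, and take $\rho=|y|$ and $\lambda=-\frac12$. Then $y\in\partial B_\rho$, since $y$ has a neighbour closer to the origin. As $r^2-\rho^2\ge2\rho\ell$, Lemma 1(b) gives $\mu\ge2\pi c_1\ell$.

Suppose that $\eta(y)=0$. Then no particle visited $y$, so each $Y_k$ outside $B_\rho$ contributes the factor $1$. The $Y_k$ inside $B_\rho$ are distinct, so their factors cancel against distinct factors of the denominator. The remaining factors of the denominator are at most $1$. Hence $Z\ge1$, and (4) gives
$$
\mathbb P(\eta(y)=0)\le r^Ce^{-\pi c_1\ell}.
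$$

*No tall piles.* Let $y\in\partial B_R$, and take $\rho=R$ and $\lambda=\frac12$. As $r^2-R^2\le3R\ell$, Lemma 1(b) gives $\mu\le10c_2\ell$. The $Y_k$ are now the final positions of the particles. So if $\eta=1$ on $B_R$, then $Z=(3/2)^{\eta(y)}$. With $K=15c_2+3$, (4) gives
$$
\mathbb P\big(\eta=1\text{ on }B_R,\ \eta(y)>K\ell\big)\le r^Ce^{5c_2\ell}(2/3)^{K\ell}\le r^Ce^{-\ell}.
$$

A union bound over $y\in B_R\cup\partial B_R$ completes the proof. ∎

## 5. A full disk grows at bounded speed

Let $D_0=B_R$. Obtain $D_{k+1}$ by adding to $D_k$ the first site outside $D_k$ visited by an independent walk from the origin. The following recursion is adapted from [LBG].

**Lemma 3.** Let $p=c_2/R$. For all integers $k,j\ge0$,
$$
\mathbb E\,|D_k\setminus B_{R+j}|\le p^j\binom{k}{j+1}.
$$

*Proof.* Call the left side $\nu_k(j)$. Then $\nu_0(j)=0$ and $\nu_k(0)=k$.

Suppose that walk $k+1$ settles outside $B_{R+j+1}$. Its first site outside $B_{R+j}$ lies in $B_{R+j+1}$, so the walk passed through that site without settling. That site therefore belongs to $D_k\setminus B_{R+j}$. The walk is independent of $D_k$, and by Lemma 1(b) it first leaves $B_{R+j}$ at any given site with probability at most $p$. Hence
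$$
\nu_{k+1}(j+1)\le\nu_k(j+1)+p\,\nu_k(j).
$$
The claim follows by induction on $k$ and Pascal's rule. ∎

## 6. Proof of the theorem

In Section 4 a particle only ever leaves a site that holds an earlier particle. So $\eta$ is obtained from $n\mathbf 1_{\{0\}}$ by moves. By the abelian property, $A(\pi r^2)$ has the law of $\mathcal A(\eta)$, where the remaining moves use fresh randomness.

**Inner bound.** A move never empties a site. By Lemma 2, $B_{r-\ell}=B_R\subset\mathcal A(\eta)$ with probability at least $1-r^Ce^{-c\ell}$.

**Outer bound.** Let $m=\lceil4K\ell R/c_1\rceil$. Take $m$ new independent walks from the origin, let $\xi_1,\dots,\xi_m$ be their first sites outside $B_R$, and put
$$
\eta'=\mathbf 1_{B_R}+\sum_{i=1}^m\mathbf 1_{\{\xi_i\}} .
$$
Order the particles of $\eta'$ with those in $B_R$ first, followed by those at $\xi_1,\dots,\xi_m$. The strong Markov property then shows that $\mathcal A(\eta')$ has the law of $D_m$.

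For $y\in\partial B_R$, the variable $\eta'(y)$ is binomial, with mean at least $4K\ell$ by Lemma 1(b). Hence
$$
\mathbb P(\eta'(y)<K\ell)\le2^{K\ell}\,\mathbb E\,2^{-\eta'(y)}\le2^{K\ell}e^{-2K\ell}\le e^{-\ell}.
$$
Together with Lemma 2 and a union bound, this shows that $\eta\le\eta'$ everywhere with probability at least $1-r^Ce^{-c\ell}$. On that event we can couple so that $\mathcal A(\eta)\subset\mathcal A(\eta')$. So for every integer $j\ge0$,
$$
\mathbb P\big(A(\pi r^2)\not\subset B_{R+j}\big)\le r^Ce^{-c\ell}+\mathbb P\big(D_m\not\subset B_{R+j}\big).
$$
Take $j=\lceil e^2pm\rceil$, so that $\ell\le j\le C\ell$. By Lemma 3 and the inequality $j!\ge(j/e)^j$,
$$
\mathbb P\big(D_m\not\subset B_{R+j}\big)\le\frac{m\,(pm)^j}{j!}\le m\Big(\frac{epm}{j}\Big)^j\le me^{-j}\le Cr^2e^{-\ell}.
$$
Since $R+j\le r+C\ell$, this proves the outer bound and the theorem. ∎
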